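# A short proof of the endpoint estimates for the bilinear spherical maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhojak, Choudhary, Shrivastava and Shuin proved restricted weak type endpoint estimates for the bilinear spherical maximal function in dimensions one and two. We give a short, self-contained proof of their theorem. Its main ingredients are the Hardy–Littlewood maximal theorem, Plancherel's theorem and the Fourier transform of a Gaussian. In every dimension $d\ge2$, the argument also improves restricted weak type to weak type on the open critical segment.

## 1. Introduction

Let $\sigma$ be normalized surface measure on $\mathbb S^{2d-1}\subset\mathbb R^d\times\mathbb R^d$, and put

$$
\mathcal A_t(f,g)(x)=\int_{\mathbb S^{2d-1}}f(x-ty_1)\,g(x-ty_2)\,d\sigma(y_1,y_2),
\qquad
\mathfrak M(f,g)=\sup_{t>0}|\mathcal A_t(f,g)|.
$$

Throughout, $1/p=1/p_1+1/p_2$, and $L^{\infty,1}$ means $L^\infty$.

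### Known results

The operator $\mathfrak M$ was introduced in [GGIPS]. For $d\ge2$, Jeong and Lee [JL] proved that it maps $L^{p_1}\times L^{p_2}$ to $L^p$ when $p_1,p_2>1$ and $p>d/(2d-1)$. For $d=1$ the corresponding range is $p_1,p_2>2$, by Christ and Zhou [CZ] and by Dosidis and Ramos [DR].

On the boundary of these ranges, the estimate

$$
\mathfrak M:L^{p_1,1}(\mathbb R^d)\times L^{p_2,1}(\mathbb R^d)\to L^{p,\infty}(\mathbb R^d)\tag{1}
$$

was proved in [JL] for $d\ge3$ and $p=d/(2d-1)$. The main theorem of Bhojak, Choudhary, Shrivastava and Shuin [BCSS, Theorem 1.1] treats the low dimensions. It asserts (1) in two cases:

* **(A)** $d=1$, $p\ge1$, and $p_1=2$ or $p_2=2$;
* **(B)** $d=2$, $p=2/3$, and $1<p_1,p_2<2$.

These are the endpoint results recorded in the survey [Bor]. In case (A) the weak type estimate is false [DR].

### Results

**Theorem 1.** *Let $d=1$ and $2\le p_1,p_2\le\infty$, with $\min(p_1,p_2)=2$. Then*

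$$
\|\mathfrak M(f,g)\|_{p,\infty}\lesssim\|f\|_{p_1,1}\|g\|_{p_2,1}.
$$

**Theorem 2.** *Let $d\ge2$, $p_1,p_2>1$ and $p=d/(2d-1)$. Then*

$$
\|\mathfrak M(f,g)\|_{p,\infty}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
$$

Theorem 1 is (A). Theorem 2 contains (B), since $L^{q,1}\subset L^q$. To my knowledge, its weak type conclusion is new in every dimension $d\geq 2$.

### What is simpler

The only earlier proof of (A) and (B) that I know is that of [BCSS], which is reused in [BCS].

For (A), that proof decomposes the circle dyadically, estimates each piece in two ways, optimizes, and interpolates between three endpoint bounds. We replace all of this by one pointwise inequality, obtained by squaring the measure of a set of angles.

For (B), that proof slices the sphere and reduces to maximal $L^r$ averages of circular means. The endpoint bound for those averages uses:

* a Littlewood–Paley decomposition, with kernel bounds and the Fourier decay of spherical measure;
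* Stein's $L^2$ maximal estimate, and interpolation in $r$;
* a further vector-valued lemma when $r<2$;
* Bourgain's summation lemma.

We use none of these. We separate $f$ from $g$ by Fourier inversion in the squared radius. Only Gaussians remain, and the one $L^2$ estimate needed is an identity. A single splitting of $f$ by height then handles all exponents. No interpolation theorem and no result about spherical means is invoked.

### Sources of the ideas

Bounding $\mathfrak M$ by a product of two sublinear operators is the strategy of [JL] and [BCSS]. Fourier inversion against a Gaussian is the first step of the circle method, as used for discrete spherical averages in [MSW] and, bilinearly, in [AP]. The use of square functions for spherical maximal operators goes back to Stein [S], and balancing an $L^1$ bound against an $L^2$ bound at the endpoint goes back to Bourgain [Bou]. The splitting by height is Marcinkiewicz's device.

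## 2. Conventions and standard facts

Constants depend only on $d$ and the exponents. We write

$$
K_t(y)=t^{-d}K(y/t),\qquad
\widehat K(\xi)=\int K(y)e^{-2\pi iy\cdot\xi}\,dy,\qquad
\|f\|_{q,1}=\int_0^\infty|\{|f|>\lambda\}|^{1/q}\,d\lambda .
$$

We use the following textbook facts (see [G, Chapters 1 and 2]).

* The centered Hardy–Littlewood maximal operator $M$ is of weak type $(1,1)$. For $\phi(y)=e^{-|y|^2}$ one has $\sup_t|h|*\phi_t\lesssim Mh$.
* Hölder's inequality holds for weak spaces: $\|uv\|_{p,\infty}\lesssim\|u\|_{p_1,\infty}\|v\|_{p_2,\infty}$.
* For $1<q<\infty$, the quasi-norm $\|u\|_{q,\infty}$ is equivalent to the norm $\sup_{0<|A|<\infty}|A|^{1/q-1}\int_A|u|$.

Since $\mathfrak M(f,g)\le\mathfrak M(|f|,|g|)$, monotone convergence lets us assume that **$f$ and $g$ are nonnegative, bounded and compactly supported**.

For such functions $\mathcal A_t(f,g)(x)$ is continuous in $(x,t)$. Indeed, translations and dilations act continuously on $L^1$, the functions are bounded, and both marginals of $\sigma$ on $\mathbb R^d$ are absolutely continuous.

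## 3. Proof of Theorem 1

We claim that for measurable sets $E,F\subset\mathbb R$,

$$
\mathfrak M(1_E,1_F)\lesssim (M1_E)^{1/2}(M1_F)^{1/2}.\tag{2}
$$

Fix $x$ and $t$. By the symmetries of the circle, it suffices to bound the measure of

$$
\Theta=\{\theta\in[0,\pi/4]:\ x-t\cos\theta\in E,\ \ x-t\sin\theta\in F\}.
$$

The derivative of the sine is at least $1/\sqrt2$ on $[0,\pi/4]$. So for $\theta$ in this interval,

$$
|\Theta\cap[0,\theta]|\le\sqrt2\int_0^{\sin\theta}1_F(x-tv)\,dv\lesssim M1_F(x)\sin\theta .
$$

The factor $\sin\theta$ is the Jacobian of the substitution $u=\cos\theta$. Therefore

$$
|\Theta|^2=2\int_\Theta|\Theta\cap[0,\theta]|\,d\theta
\lesssim M1_F(x)\int_0^{\pi/4}1_E(x-t\cos\theta)\sin\theta\,d\theta
\lesssim M1_F(x)\,M1_E(x),
$$

which proves (2).

Write $f=\int_0^\infty1_{\{f>\lambda\}}\,d\lambda$, and likewise for $g$. Then (2) gives

$$
\mathfrak M(f,g)\lesssim Nf\cdot Ng,\qquad\text{where}\quad Nf=\int_0^\infty\big(M1_{\{f>\lambda\}}\big)^{1/2}\,d\lambda .
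$$

Clearly $\|Nf\|_\infty\le\|f\|_\infty$. For $2\le q<\infty$ we have $(M1_E)^{1/2}\le(M1_E)^{1/q}$, because $M1_E\le1$. The weak $(1,1)$ inequality then gives $\|(M1_E)^{1/2}\|_{q,\infty}\lesssim|E|^{1/q}$. Since $L^{q,\infty}$ is normable,

$$
\|Nf\|_{q,\infty}\lesssim\int_0^\infty|\{f>\lambda\}|^{1/q}\,d\lambda=\|f\|_{q,1}.
$$

Hölder's inequality for weak spaces finishes the proof. $\square$

## 4. Proof of Theorem 2

For $\tau\in\mathbb R$ put

$$
w=1+i\tau,\qquad G^\tau(y)=e^{-\pi w|y|^2}.
$$

For $0<\alpha<1$ define

$$
[h]_\alpha=\Big(\int_{\mathbb R}|h(\tau)|^2\,|\tau|^{2\alpha-1}\,d\tau\Big)^{1/2},
\qquad
W_\alpha f(x)=\sup_{t>0}\,[f*G^\tau_t(x)]_\alpha .
$$

The norm $[\,\cdot\,]_\alpha$ is always taken in the variable $\tau$.

**Lemma 3.** *For $0<\alpha<1$ we have $\mathfrak M(f,g)\lesssim W_\alpha f\cdot W_{1-\alpha}g$.*

*Proof.* Fix $x$ and $t$. In polar coordinates on $\mathbb R^{2d}$, with $u=|y_1|^2+|y_2|^2$,

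$$
\begin{aligned}
(f*G_t^\tau)(x)\,(g*G_t^\tau)(x)
&=\iint f(x-ty_1)\,g(x-ty_2)\,e^{-\pi w(|y_1|^2+|y_2|^2)}\,dy_1\,dy_2\\
&=c_d\int_0^\infty\mathcal A_{t\sqrt u}(f,g)(x)\,u^{d-1}e^{-\pi u}\,e^{-i\pi\tau u}\,du .
\end{aligned}
$$

The last expression is the Fourier transform, at $\tau/2$, of an integrable function of $u$ that is continuous at $u=1$. Fourier inversion at $u=1$ gives

$$
\mathcal A_t(f,g)(x)\lesssim\int_{\mathbb R}|f*G_t^\tau(x)|\,|g*G_t^\tau(x)|\,d\tau ,
$$

the inequality being trivial if the integral diverges. Now insert $1=|\tau|^{\alpha-1/2}|\tau|^{1/2-\alpha}$ and apply Cauchy–Schwarz. $\square$

**Lemma 4.** *Let $d\ge2$, and suppose that $\alpha=d(1-1/q)$ lies in $(0,1)$. Then $\|W_\alpha f\|_{q,\infty}\lesssim\|f\|_q$.*

The two lemmas imply Theorem 2. The numbers $\alpha_j=d(1-1/p_j)$ are positive, and $\alpha_1+\alpha_2=2d-d/p=1$. Hence

$$
\|\mathfrak M(f,g)\|_{p,\infty}\lesssim\|W_{\alpha_1}f\|_{p_1,\infty}\|W_{\alpha_2}g\|_{p_2,\infty}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
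$$

*Proof of Lemma 4.* Put $\gamma=d-2\alpha$. Then

$$
\gamma>0,\qquad \alpha q/d=q-1,\qquad \gamma q/d=2-q .
$$

**Step 1: an average over scales.** Let $K^\tau(y)=\pi|y|^2G^\tau(y)$. For $y\neq0$, integrate $\partial_\rho\, e^{-\pi|y|^2/\rho^2}$ over $0<\rho<1$ and multiply by $e^{-i\pi\tau|y|^2}$. This gives

$$
G^\tau(y)=2\int_0^1K^{\rho^2\tau}(y/\rho)\,\frac{d\rho}\rho,
\qquad\text{and so}\qquad
G_t^\tau=2\int_0^1\rho^d\,K_{\rho t}^{\rho^2\tau}\,\frac{d\rho}\rho .
$$

Since $[h(\rho^2\tau)]_\alpha=\rho^{-2\alpha}[h]_\alpha$, Minkowski's inequality yields

$$
[f*G_t^\tau(x)]_\alpha\le2\int_0^1\rho^{\gamma}\,[f*K^\tau_{\rho t}(x)]_\alpha\,\frac{d\rho}\rho .\tag{3}
$$

**Step 2: an $L^2$ identity.** Differentiating the formula $\widehat{G^\tau}(\xi)=w^{-d/2}e^{-\pi|\xi|^2/w}$ in $w$ shows that

$$
K^\tau=L^\tau+\frac d{2w}G^\tau,\qquad\text{where}\quad
\widehat{L^\tau}(\xi)=-\pi|\xi|^2\,w^{-d/2-2}\,e^{-\pi|\xi|^2/w}.
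$$

Because $\operatorname{Re}(1/w)=|w|^{-2}$, we have $|\widehat{L^\tau}(t\xi)|=|w|^{-d/2}ve^{-v}$ with $v=\pi t^2|\xi|^2/|w|^2$. Also $dt/t=dv/(2v)$. By Plancherel's theorem, every $h\in L^2(\mathbb R^d)$ therefore satisfies

$$
\int_0^\infty\|h*L_t^\tau\|_2^2\,\frac{dt}t=\frac18\,|w|^{-d}\,\|h\|_2^2 .\tag{4}
$$

**Step 3: splitting by height.** Let $a_\tau=f\,1_{\{f^q\le|\tau|^d\}}$ and $b_\tau=f-a_\tau$. Then

$$
f*K_t^\tau=a_\tau*L_t^\tau+R_{t,\tau},\qquad
R_{t,\tau}=b_\tau*K_t^\tau+\frac d{2w}\,a_\tau*G_t^\tau .\tag{5}
$$

The first term is controlled by the square function

$$
S(x)=\Big(\int_0^\infty[a_\tau*L_t^\tau(x)]_\alpha^2\,\frac{dt}t\Big)^{1/2}.
$$

By (4), the bound $|w|\ge|\tau|$ and Tonelli's theorem,

$$
\|S\|_2^2\le\int_{\{f>0\}} f(y)^2\int_{|\tau|\ge f(y)^{q/d}}|\tau|^{-\gamma-1}\,d\tau\,dy
=\frac2\gamma\int f^{\,2-\gamma q/d}=\frac2\gamma\,\|f\|_q^q .\tag{6}
$$

The remainder needs no cancellation. Both $|G^\tau|$ and $|K^\tau|$ are at most $C\phi$, uniformly in $\tau$, so

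$$
|R_{t,\tau}|\lesssim\big(b_\tau+f/|w|\big)*\phi_t .
$$

We have $[1/w]_\alpha<\infty$ because $0<\alpha<1$. Moreover, for each $y$,

$$
[b_\tau(y)]_\alpha=f(y)\Big(\int_{|\tau|<f(y)^{q/d}}|\tau|^{2\alpha-1}\,d\tau\Big)^{1/2}
=\alpha^{-1/2}f(y)^{1+\alpha q/d}=\alpha^{-1/2}f(y)^q .
$$

Minkowski's inequality and $f\le1+f^q$ now give, uniformly in $t$,

$$
[R_{t,\tau}(x)]_\alpha\lesssim(f^q+f)*\phi_t(x)\lesssim1+M(f^q)(x).\tag{7}
$$

**Step 4: conclusion.** Insert (5) into (3). Apply Cauchy–Schwarz in $d\rho/\rho$ to the first term, and (7) to the second. Since $\gamma>0$, we obtain

$$
W_\alpha f\le C_0\big(S+1+M(f^q)\big)
$$

with $C_0$ independent of $f$. By Chebyshev's inequality, (6) and the weak $(1,1)$ inequality,

$$
|\{W_\alpha f>3C_0\}|\le|\{S>1\}|+|\{M(f^q)>1\}|\lesssim\|f\|_q^q .
$$

Applying this to $3C_0f/\lambda$ gives $|\{W_\alpha f>\lambda\}|\lesssim\lambda^{-q}\|f\|_q^q$ for every $\lambda>0$. $\square$

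This completes the proof of Theorem 2, and hence of [BCSS, Theorem 1.1].

## 5. A remark on sharpness

None of the three spaces in Theorem 2 can be improved in its second Lorentz index while the other two are kept fixed.

For the target space we use the standard cap example (see, for instance, [V]). Let $B$ be the unit ball, $|x|\ge1$ and $t=\sqrt2|x|$. The cap of radius $1/t$ about $(x/t,x/t)\in\mathbb S^{2d-1}$ shows that

$$
\mathfrak M(1_B,1_B)(x)\gtrsim|x|^{1-2d}=|x|^{-d/p}.
$$

Thus $\mathfrak M(1_B,1_B)\notin L^{p,s}$ for any $s<\infty$.

For the input spaces, rescale this example. For $0<\delta\le1$,

$$
\mathfrak M\big(\delta^{-d/p_1}1_{\delta B},\ \delta^{-d/p_2}1_{\delta B}\big)(x)\gtrsim1\qquad(1\le|x|\le2).
$$

Add widely separated translates of these pairs, with $\delta=2^{-1},\dots,2^{-n}$. The resulting functions satisfy

$$
\|f\|_{p_1,s_1}\approx n^{1/s_1},\qquad\|g\|_{p_2,s_2}\approx n^{1/s_2},\qquad\|\mathfrak M(f,g)\|_{p,\infty}\gtrsim n^{1/p}.
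$$

So a bound $L^{p_1,s_1}\times L^{p_2,s_2}\to L^{p,\infty}$ forces $1/s_1+1/s_2\ge1/p_1+1/p_2$.
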